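\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}

\title{Linear components of Orlik-Solomon ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Orlik-Solomon ideal of a matroid. For every degree $d$ we decide when the ideal generated by $J_d$ has a linear resolution over the exterior algebra. The criterion is one inequality for the ranks of the classes formed by the circuits with at most $d+1$ elements, and it is equivalent to the irreducibility of the $(d-1)$-st resonance variety. As a consequence, the Orlik-Solomon ideal of a loopless matroid is componentwise linear if and only if the simplification of the matroid is nested. We compute the graded Betti numbers of these ideals. The results hold in every rank and over every field, and they answer two questions of Thieu.
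\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $K$ be a field and $M$ a matroid on $[n]=\{1,\dots,n\}$ with rank function $r$. We write $E=K\langle e_1,\dots,e_n\rangle$ for the exterior algebra, $e_T$ for the monomial with support $T\subseteq[n]$, and $\partial$ for the derivation of $E$ with $\partial e_i=1$. The \emph{Orlik-Solomon ideal} of $M$ is
$$
J=J(M)=(\partial e_C : C \text{ is a circuit of } M),
$$
and $A(M)=E/J$ is the \emph{Orlik-Solomon algebra}. If $M$ is realized by a complex hyperplane arrangement, then $A(M)$ is the cohomology ring of the complement \cite{OS}. A loop forces $J=E$, so we assume in this introduction that $M$ is loopless.

For a graded $E$-module $N$ put $\beta_{i,j}(N)=\dim_K\Tor_i^E(K,N)_j$. The module has a \emph{$d$-linear resolution} if $\beta_{i,i+j}(N)=0$ whenever $j\neq d$, and its \emph{regularity} $\reg N$ is the largest $j$ such that $\beta_{i,i+j}(N)\ne0$ for some $i$. Let $J_{\langle d\rangle}$ be the ideal generated by $J_d$. Following Herzog and Hibi \cite{HH}, we call $J$ \emph{componentwise linear} if $J_{\langle d\rangle}$ has a $d$-linear resolution for every $d$. Multiplication by a linear form $v$ turns $N$ into a complex with cohomology $H^j(N,v)$. The \emph{resonance varieties}
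$$
R^p(N)=\{v\in E_1: H^p(N,v)\neq0\}
$$
are always taken over an algebraic closure of $K$.

K\"ampf and R\"omer \cite[Theorem 6.10]{KR} classified the matroids for which $J$ itself has a linear resolution; for arrangements see also Eisenbud, Popescu and Yuzvinsky \cite[Corollary 3.6]{EPY}. In the simple case these are the direct sums of a uniform and a free matroid. Thieu \cite[Theorem 4.2]{Th} proved for complex arrangements and $\chr K=0$ that $J_{\langle2\rangle}$ has a linear resolution if and only if $R^1(E/J)$ is irreducible. From this he characterized componentwise linearity in rank at most $3$ \cite[Corollary 4.3]{Th}. He asked for a characterization in arbitrary rank, and whether componentwise linearity makes all resonance varieties irreducible \cite[Question 4.5]{Th}.

We treat all degrees and all matroids. For $d\geq1$ consider the finest partition of $[n]$ such that each circuit with at most $d+1$ elements lies in one block. We call its blocks $X_1,\dots,X_k$ the \emph{$d$-components} of $M$ and set
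$$
\rho_d(M)=\sum_{i=1}^k\bigl(r(X_i)-1\bigr).
$$
Our main result is Theorem \ref{main}. It says that
$$
J_{\langle d\rangle}\text{ has a $d$-linear resolution}
\iff \rho_d(M)\leq d-1 .
$$
For $d\leq r(M)+1$ both conditions are equivalent to the irreducibility of $R^{d-1}(E/J)$. When they fail, all sufficiently high syzygy modules of $J_{\langle d\rangle}$ have non-linear generators.

A matroid is \emph{nested}, or a \emph{Schubert matroid}, if its cyclic flats form a chain. In Theorem \ref{cwl} we deduce that the following are equivalent:
\begin{enumerate}
\item $J$ is componentwise linear.
\item The simplification of $M$ is nested.
\item $J$ is a strongly stable monomial ideal in suitable coordinates.
\item $R^p(E/J)$ is irreducible for $0\leq p\leq r(M)$.
\end{enumerate}
This answers both questions of Thieu. That (ii) implies the other conditions is the easy direction. It is essentially contained in recent work of Denham and Udanshive \cite{DU}, who identify the Orlik-Solomon algebras of Schubert matroids with face rings of shifted complexes and compute their resonance. The new part is that (i) and (iv) each force (ii). Theorem \ref{betti} expresses the graded Betti numbers of these ideals through beta-invariants. The classification and the Betti numbers in \cite[Section 6]{KR} are the case in which $J$ is generated in one degree.

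Section \ref{sect prelim} collects known facts. In Section \ref{sect general} we study the cohomology of $A(M)$ with respect to a general linear form in $\Ker\partial$. The central step is taken in Section \ref{sect greedy}. There we split $[n]$ greedily into connected sets and show that, near a suitable linear form and in degrees below $d$, the matroid has the same cohomology as the direct sum of these sets. The main theorems follow in Sections \ref{sect components} and \ref{sect cwl}.

We end with examples. The last one shows that the criterion has no analogue one step further: whether $\reg J_{\langle d\rangle}\leq d+1$ holds can depend on the characteristic of $K$. In particular, the regularity of $J_{\langle d\rangle}$ is not given by any formula in the matroid alone.

\section{Preliminaries}
\label{sect prelim}

Betti numbers are unaffected by field extensions, so we may and do assume that $K$ is algebraically closed. Let $\Mcc$ be the category of finitely generated graded $E$-modules, with left and right action related by the usual sign rule. A property holds for \emph{general} $v$ in a subspace $W\subseteq E_1$ if it holds on a non-empty Zariski open subset of $W$.

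For $N\in\Mcc$ the condition $H^j(N,v)=0$ is open in $v$. So if it holds for one $v\in W$, then it holds for general $v\in W$. If $N$ and $N'$ are modules over exterior algebras in disjoint sets of variables, then $(N\otimes N',v+v')$ is the tensor product of the complexes $(N,v)$ and $(N',v')$, and the K\"unneth formula applies.

Let $S=K[y_1,\dots,y_n]$ and write $(\cdot)^\vee$ for the $K$-dual. To $N\in\Mcc$ we attach the bounded complex $L$ of free $S$-modules with
$$
L_j=S\otimes N_j^\vee \quad\text{and differential}\quad \sum_{k=1}^n y_k\otimes e_k^\vee: L_{j+1}\longrightarrow L_j .
$$
It is the graded dual of the Cartan complex, which computes $\Tor^E(K,N)$ by \cite[Theorem 2.2]{AHH}. Hence
\begin{equation}
\label{bgg}
\beta_{i,i+j}(N)=\dim_K H_j(L)_i ,
\end{equation}
where $i$ is the degree in $S$. The next lemma is a standard consequence; compare \cite{AAH} and \cite[Section 4]{EPY}.

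\begin{lem}
\label{strand}
Let $N\in\Mcc$ and $0\neq v\in E_1$. Suppose that $(N,v)$ is not exact, and let $j$ be minimal with $H^j(N,v)\neq0$. Then $\beta_{i,i+j}(N)\neq0$ for all $i\gg0$.
\end{lem}
\begin{proof}
Write $v=\sum a_ke_k$ and $\pp=(y_1-a_1,\dots,y_n-a_n)$. Then $L\otimes S/\pp$ is the dual of $(N,v)$, so $L_\pp$ is not exact. Let $q$ be minimal with $H_q(L)_\pp\neq0$. The complex $L_\pp$ is split exact below $q$. Therefore $L\otimes S/\pp$ is exact below $q$, and its $q$-th homology is $H_q(L)\otimes S/\pp\neq0$. Thus $q=j$.

Since $v\ne0$, the finitely generated graded module $H_j(L)$ is not supported at the origin alone. So it is non-zero in all large degrees, and (\ref{bgg}) gives the claim.
\end{proof}

Let $J_{\leq d}=(\partial e_C: C\text{ a circuit},\ |C|\leq d+1)$ be the ideal generated by the elements of $J$ of degree at most $d$. The ring $E/J_{\leq d}$ is known as the $d$-adic closure of $A(M)$; see \cite[Section 4]{Fa}. The module $J_{\leq d}/J_{\langle d\rangle}$ lives in degrees less than $d$, so it has regularity less than $d$ by (\ref{bgg}). The long exact Tor sequence gives
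\begin{equation}
\label{truncation}
\beta_{i,i+j}(J_{\langle d\rangle})=\beta_{i,i+j}(J_{\leq d})\quad\text{for all } i \text{ and all } j>d.
\end{equation}

For matroid terminology we refer to \cite{Ox}. A non-empty set $X\subseteq[n]$ is \emph{connected} if $M|X$ is connected. Circuits and singletons are connected, and so is the union of two connected sets that meet. Let $E(X)$ be the subalgebra of $E$ generated by the $e_i$ with $i\in X$, and put
$$
V_X=\Bigl\{\sum_{i\in X}a_ie_i:\ \sum_{i\in X}a_i=0\Bigr\}.
$$
The Orlik-Solomon algebra of a matroid on $X$ is regarded as a quotient of $E(X)$.

Fix a linear order on $[n]$. A \emph{broken circuit} is a set $C\setminus\{\min C\}$ with $C$ a circuit, and an \emph{nbc-set} is a set containing no broken circuit. The nbc-sets are independent, and their monomials form a basis of $A(M)$ by \cite[Theorem 7.10.2]{Bj}. This includes the case of a matroid with a loop, where there are no nbc-sets and $A(M)=0$.

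Let $l=r(M)$. The derivation $\partial$ descends to $A=A(M)$, and
\begin{equation}
\label{homotopy}
\partial(va)+v\,\partial a=(\partial v)\,a\quad\text{for } v\in E_1,\ a\in A.
\end{equation}
So $(A,v)$ is exact if $\partial v\neq0$. Let $\overline A$ be the kernel of $\partial$ on $A$. Taking $v=e_1$ in (\ref{homotopy}) shows that $A=\overline A\oplus e_1\overline A$ and that multiplication by $e_1$ is injective on $\overline A$. Hence $\overline A_j=0$ for $j\geq l$, and
\begin{equation}
\label{split}
H^j(A,v)\cong H^j(\overline A,v)\oplus H^{j-1}(\overline A,v)\quad\text{for } v\in V_{[n]}.
\end{equation}
Crapo's \emph{beta-invariant} \cite{Cr} is given by
\begin{equation}
\label{beta}
\beta(M)=(-1)^{l-1}\sum_j(-1)^j\dim_K\overline A_j ;
\end{equation}
see the proof of \cite[Theorem 6.4]{KR}. It satisfies $\beta(M)=\beta(M\backslash x)+\beta(M/x)$ if $x$ is neither a loop nor a coloop.

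\section{Cohomology for general linear forms}
\label{sect general}

We start with a filtration that extends the deletion-contraction sequence. Let $[n]=X\sqcup Y$, and order $[n]$ so that $X$ precedes $Y$. Let $F_p\subseteq A(M)$ be spanned by the classes of the monomials $e_T$ with $|T\cap Y|\leq p$. This is an $E(X)$-submodule.

\begin{lem}
\label{filtration}
The maps $a\mapsto ae_\sigma$ induce an isomorphism of graded $E(X)$-modules
$$
\bigoplus_{\sigma}A\bigl((M/\sigma)|X\bigr)(-p)\cong F_p/F_{p-1},
$$
where $\sigma$ runs through the nbc-sets of $M|Y$ with $p$ elements.
\end{lem}
\begin{proof}
The $e_\sigma$ span $A(M|Y)_p$, so they generate $F_p/F_{p-1}$ over $E(X)$. If $T\subseteq X$ is dependent in $M/\sigma$, then $T\cup\sigma$ is dependent in $M$. In $A(M)$ this gives $\partial(e_T)e_\sigma=\pm e_T\,\partial e_\sigma\in F_{p-1}$. So the map is well defined and surjective.

We now compare dimensions, summed over all $p$. It suffices to show that $T\cup\sigma$ is an nbc-set of $M$ whenever $\sigma$ is one of $M|Y$ and $T$ is one of $(M/\sigma)|X$. Suppose that $C\setminus\{c\}\subseteq T\cup\sigma$ for a circuit $C$ with $c=\min C$. Then $C\not\subseteq Y$ by the choice of $\sigma$. Hence $c\in X$ and $C\cap Y\subseteq\sigma$. It follows that $M/\sigma$ has a circuit $C'$ with $c\in C'\subseteq C\cap X$. Then $T$ contains the broken circuit $C'\setminus\{c\}$, a contradiction.
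\end{proof}

For $Y=\{x\}$ with $x$ not a loop we recover the familiar exact sequence
\begin{equation}
\label{delcon}
0\longrightarrow A(M\backslash x)\longrightarrow A(M)\longrightarrow A(M/x)(-1)\longrightarrow0
\end{equation}
of $E([n]\setminus\{x\})$-modules. For $M$ of rank $l$ define the open set
$$
U(M)=\{v\in V_{[n]}: H^j(A(M),v)=0\text{ for all } j<l-1\}.
$$
The following vanishing result goes back to Yuzvinsky \cite{Yu}. We include a proof, since its inductive step is needed again below.

\begin{lem}
\label{generic}
Let $M$ be a matroid of rank $l$ on $[n]$, where $n\geq1$.
\begin{enumerate}
\item If $x$ is neither a loop nor a coloop, then $U(M\backslash x)\cap U(M/x)\subseteq U(M)$.
\item The set $U(M)$ is not empty.
\item For $v\in U(M)$ the spaces $H^{l-1}(A(M),v)$ and $H^l(A(M),v)$ both have dimension $\beta(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (\ref{delcon}), as $M\backslash x$ has rank $l$ and $M/x$ has rank $l-1$.

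Part (ii) is trivial if $M$ has a loop or $n=1$. If $n\geq 2$ and all elements are coloops, then $A(M)=E$ and every non-zero $v\in V_{[n]}$ lies in $U(M)$. In the remaining case we use (i) and induction on $n$.

For $v\in U(M)$ the complex $(\overline A,v)$ has cohomology only in degree $l-1$, by (\ref{split}). Now (iii) follows from (\ref{beta}) and (\ref{split}).
\end{proof}

For a connected matroid, every basis survives in the top cohomology.

\begin{prop}
\label{basis}
Let $M$ be connected and loopless, and let $B$ be a basis of $M$. Then $e_B\notin vA(M)$ for general $v\in V_{[n]}$. In particular $\beta(M)>0$.
\end{prop}
\begin{proof}
Let $l=r(M)$. By Lemma \ref{generic}(iii) the map $v:A(M)_{l-1}\to A(M)_l$ has constant rank on $U(M)$. So the condition $e_B\notin vA(M)$ is open in $U(M)$, and it is enough to find one $v\in U(M)$ satisfying it. We use induction on $n$. For $n=1$ take $v=0$.

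Let $n\geq2$. Consider the bipartite graph $G$ on $[n]$ in which $y\notin B$ is joined to the other elements of its fundamental circuit with respect to $B$. A matroid is connected if and only if this graph is connected \cite{Kr}. Indeed, adjacent vertices lie in a common circuit, and each component $Z$ of $G$ is spanned by $Z\cap B$, so that $M$ is the direct sum of the $M|Z$.

Choose a vertex $x$ such that $G-x$ is connected. If $n=2$, choose $x\notin B$. Put $M'=M\backslash x$ if $x\notin B$, and $M'=M/x$ if $x\in B$. Then $B'=B\setminus\{x\}$ is a basis of $M'$ with graph $G-x$. So $M'$ is connected and loopless. By induction there is $v\in U(M\backslash x)\cap U(M/x)$ with $e_{B'}\notin vA(M')$.

Since $M$ is connected, $x$ is not a coloop, and so $v\in U(M)$. The sequence (\ref{delcon}) yields an exact sequence
$$
H^l(A(M\backslash x),v)\longrightarrow H^l(A(M),v)\longrightarrow H^{l-1}(A(M/x),v)\longrightarrow0.
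$$
Its terms have dimensions $\beta(M\backslash x)$, $\beta(M)$ and $\beta(M/x)$. Hence the first map is injective. If $x\notin B$, it sends the non-zero class of $e_{B'}$ to the class of $e_B$. If $x\in B$, the second map sends the class of $e_B$ to the non-zero class of $\pm e_{B'}$. In both cases $e_B\notin vA(M)$.
\end{proof}

Now let $M$ be loopless and let $\Pi=(X_1,\dots,X_k)$ be a partition of $[n]$ into connected sets. We put
$$
s(\Pi)=\sum_{i=1}^k\bigl(r(X_i)-1\bigr),\qquad V_\Pi=\bigoplus_{i=1}^kV_{X_i},\qquad J_\Pi=J(M|X_1\oplus\dots\oplus M|X_k).
$$
Then $J_\Pi\subseteq J$, and $E/J_\Pi$ is the tensor product of the algebras $A(M|X_i)$. A loopless matroid of rank $l$ with $k$ components has an Orlik-Solomon algebra of regularity $l-k$, by \cite[Corollary 6.7]{KR}. Thus
\begin{equation}
\label{regpi}
\reg E/J_\Pi=s(\Pi).
\end{equation}

\begin{cor}
\label{product}
Let $M$ and $\Pi$ be as above.
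\begin{enumerate}
\item If $B_i$ is a basis of $M|X_i$ and $B=B_1\cup\dots\cup B_k$, then the class of $e_B$ in $H^{|B|}(E/J_\Pi,v)$ is non-zero for general $v\in V_\Pi$.
\item $R^p(E/J_\Pi)=V_\Pi$ for $s(\Pi)\leq p\leq r(M)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Proposition \ref{basis} and the K\"unneth formula.

For (ii) write $v=v_1+\dots+v_k$ with $v_i\in E(X_i)_1$. If $v\notin V_\Pi$, then some $(A(M|X_i),v_i)$ is exact by (\ref{homotopy}), and hence so is $(E/J_\Pi,v)$. For general $v\in V_\Pi$, the $i$-th factor has non-zero cohomology in degrees $r(X_i)-1$ and $r(X_i)$. So $H^p(E/J_\Pi,v)\neq0$ for $s(\Pi)\leq p\leq s(\Pi)+k$. Since $R^p(E/J_\Pi)$ is closed and $r(M)\leq s(\Pi)+k$, the claim follows.
\end{proof}

\section{Greedy partitions}
\label{sect greedy}

In this section $M$ is loopless and $d\geq1$. We compare $M$ with a direct sum of its restrictions, and first split off a single set.

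\begin{lem}
\label{oneblock}
Let $X$ be maximal among the connected sets of rank at most $d$, and let $Y=[n]\setminus X$. Let $Q$ be the kernel of the natural surjection
$$
\pi:A(M|X)\otimes A(M|Y)\longrightarrow A(M).
$$
Then $H^j(Q,v)=0$ for all $j\leq d$ and general $v\in V_X$.
\end{lem}
\begin{proof}
The source of $\pi$ is $A(M|X\oplus M|Y)$. Filter source and target as in Lemma \ref{filtration}. The map $\pi$ sends each $F_p$ onto the corresponding $F_p$. Therefore the induced filtration of $Q$ by $E(X)$-submodules has as factors direct sums of the modules $Q_\sigma(-|\sigma|)$, where $\sigma$ is an nbc-set of $M|Y$ and
$$
Q_\sigma=\Ker\Bigl(A(M|X)\longrightarrow A\bigl((M/\sigma)|X\bigr)\Bigr).
$$
By Lemma \ref{generic}, a general $v\in V_X$ lies in $U((M/\sigma)|X)$ for all such $\sigma$, including $\sigma=\emptyset$. It suffices to prove that $H^j(Q_\sigma,v)=0$ whenever $j+|\sigma|\leq d$.

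Let $t=r(X\cup\sigma)-|\sigma|$ be the rank of $(M/\sigma)|X$. If $t=r(X)$, then $(M/\sigma)|X=M|X$ and $Q_\sigma=0$. So let $t\leq r(X)-1$. Then $M|(X\cup\sigma)$ is not the direct sum of $M|X$ and $M|\sigma$, so it has a circuit $C$ meeting both $X$ and $\sigma$. The set $X\cup C$ is connected and strictly contains $X$. The maximality of $X$ gives
$$
t+|\sigma|=r(X\cup\sigma)\geq r(X\cup C)\geq d+1 .
$$
Hence $j+|\sigma|\leq d$ implies $j<t$. In the exact sequence
$$
H^{j-1}\bigl(A((M/\sigma)|X),v\bigr)\longrightarrow H^j(Q_\sigma,v)\longrightarrow H^j(A(M|X),v)
$$
the left term then vanishes because $j-1<t-1$, and the right term vanishes because $j<t\leq r(X)-1$.
\end{proof}

\begin{defn}
An ordered partition $\Pi=(X_1,\dots,X_k)$ of $[n]$ is \emph{$d$-greedy} if each $X_i$ is maximal among the connected subsets $X$ of $[n]\setminus(X_1\cup\dots\cup X_{i-1})$ that satisfy
$$
\bigl(r(X)-1\bigr)+\sum_{h<i}\bigl(r(X_h)-1\bigr)\leq d-1 .
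$$
\end{defn}

A singleton can be chosen at every step. So $d$-greedy partitions exist, and the first block can be required to contain any given connected set of rank at most $d$. A $d$-greedy partition satisfies $s(\Pi)\leq d-1$. Its blocks have rank at most $d$, so all their circuits have at most $d+1$ elements. Thus $J_\Pi\subseteq J_{\leq d}$.

\begin{prop}
\label{vanishing}
If $\Pi$ is $d$-greedy, then $H^j(J/J_\Pi,v)=0$ for all $j\leq d$ and general $v\in V_\Pi$.
\end{prop}
\begin{proof}
We use induction on the number $k$ of blocks. For $k=1$ we have $J=J_\Pi$. Let $k>1$, and put $X=X_1$, $Y=[n]\setminus X$ and $d'=d-r(X)+1\geq1$. Then $\Pi'=(X_2,\dots,X_k)$ is a $d'$-greedy partition for $M|Y$. Set $Q'=J(M|Y)/J_{\Pi'}$ and let $Q$ be as in Lemma \ref{oneblock}. The inclusions $J_\Pi\subseteq J(M|X\oplus M|Y)\subseteq J$ give an exact sequence of $E$-modules
$$
0\longrightarrow A(M|X)\otimes Q'\longrightarrow J/J_\Pi\longrightarrow Q\longrightarrow0 .
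$$
Let $v=v_1+v'$ be general in $V_\Pi=V_X\oplus V_{\Pi'}$. The complex $(A(M|X),v_1)$ is exact in degrees less than $r(X)-1$, by Lemma \ref{generic}. The complex $(Q',v')$ is exact in degrees at most $d'$, by induction. So their tensor product is exact in degrees at most $r(X)-1+d'=d$.

By Lemma \ref{oneblock} the complex $(Q,w)$ is exact in degrees at most $d$ for some $w\in V_X\subseteq V_\Pi$. By openness the same holds for general $v\in V_\Pi$. The long exact cohomology sequence completes the proof.
\end{proof}

\begin{cor}
\label{component}
Let $d\leq r(M)+1$. For every $d$-greedy partition $\Pi$, the space $V_\Pi$ is an irreducible component of $R^{d-1}(E/J)$.
\end{cor}
\begin{proof}
The set $W$ of all $w\in E_1$ with $H^j(J/J_\Pi,w)=0$ for $j\leq d$ is open, and it meets $V_\Pi$ by Proposition \ref{vanishing}. For $w\in W$ we have $H^{d-1}(E/J_\Pi,w)\cong H^{d-1}(E/J,w)$. So Corollary \ref{product}(ii) gives
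$$
R^{d-1}(E/J)\cap W=V_\Pi\cap W\neq\emptyset .
$$
Hence the closed set $R^{d-1}(E/J)$ contains $V_\Pi$, and any irreducible component containing $V_\Pi$ is equal to it.
\end{proof}

For example, let $M$ be simple and $X$ a connected flat of rank $d$. Then $X$ together with the remaining singletons is a $d$-greedy partition. So $V_X$ is a component of $R^{d-1}(E/J)$. For $d=2$ these are the well-known local components; see \cite{De} for background on resonance in higher degrees.

\section{Components with linear resolutions}
\label{sect components}

Let $\Pi_d$ be the partition of $[n]$ into $d$-components. Each block is a singleton or is built from overlapping circuits, so it is connected. By definition $\rho_d(M)=s(\Pi_d)$. We regard the zero ideal as having a $d$-linear resolution.

\begin{lem}
\label{crossing}
Let $M$ be loopless and $\Pi$ a $d$-greedy partition. If $\rho_d(M)\geq d$, then some circuit with at most $d+1$ elements is not contained in a block of $\Pi$.
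\end{lem}
\begin{proof}
Each block of $\Pi$ is connected, and its circuits have at most $d+1$ elements. So it lies in one $d$-component. If the claim were false, then each $d$-component would also lie in a block. Then $\Pi$ and $\Pi_d$ would have the same blocks, and $\rho_d(M)=s(\Pi)\leq d-1$.
\end{proof}

\begin{thm}
\label{main}
Let $J$ be the Orlik-Solomon ideal of a loopless matroid $M$, and let $d\geq1$. The following statements are equivalent:
\begin{enumerate}
\item $J_{\langle d\rangle}$ has a $d$-linear resolution;
\item $\rho_d(M)\leq d-1$.
\end{enumerate}
If they fail, then there is $j>d$ such that $\beta_{i,i+j}(J_{\langle d\rangle})\neq0$ for all $i\gg0$. For $d\leq r(M)+1$ they are also equivalent to:
\begin{enumerate}
\item[(iii)] $R^{d-1}(E/J)$ is irreducible.
\end{enumerate}
In that case $R^{d-1}(E/J)=V_{\Pi_d}$.
\end{thm}
\begin{proof}
Assume (ii). Then every $d$-component has rank at most $d$, so its circuits have at most $d+1$ elements. Hence $J_{\leq d}=J_{\Pi_d}$. By (\ref{regpi}) this ideal is zero or has regularity $\rho_d(M)+1\leq d$. Now (\ref{truncation}) gives (i). Moreover, $E/J$ and $E/J_{\Pi_d}$ agree in degrees at most $d$. For $d\leq r(M)+1$ we obtain from Corollary \ref{product}(ii) that
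$$
R^{d-1}(E/J)=R^{d-1}(E/J_{\Pi_d})=V_{\Pi_d},
$$
and (iii) holds.

Now assume $\rho_d(M)\geq d$. Choose a $d$-greedy partition $\Pi=(X_1,\dots,X_k)$. By Lemma \ref{crossing} there is a circuit $C$ with $|C|\leq d+1$ that lies in no block. Put $N=J_{\leq d}/J_\Pi$ and let $v\in V_\Pi$ be general. The submodule $N$ of $J/J_\Pi$ agrees with $J/J_\Pi$ in degrees at most $d$. So Proposition \ref{vanishing} gives
\begin{equation}
\label{low}
H^j(N,v)=0\quad\text{for } j\leq d .
\end{equation}

We claim that $(N,v)$ is not exact. Each $C\cap X_i$ is a proper subset of $C$, hence independent. Extend it to a basis $B_i$ of $M|X_i$, and let $B=B_1\cup\dots\cup B_k$. For $c\in C$ we have $e_C=\pm e_c\,\partial e_C\in J_{\leq d}$. As $C\subseteq B$, the class of $e_B$ lies in $N\subseteq E/J_\Pi$. It is a cycle, because it has the top degree of $E/J_\Pi$. By Corollary \ref{product}(i) it is not a boundary in $E/J_\Pi$, and so it is not a boundary in $N$. This proves the claim.

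In particular $N\neq0$. Since $N$ is generated in degrees at most $d$, it follows from (\ref{low}) that $v\neq0$. Lemma \ref{strand} and (\ref{low}) now provide $j>d$ with $\beta_{i,i+j}(N)\neq0$ for all $i\gg0$. Consider the exact sequence
$$
\Tor_i^E(K,J_{\leq d})_{i+j}\longrightarrow\Tor_i^E(K,N)_{i+j}\longrightarrow\Tor_{i-1}^E(K,J_\Pi)_{i+j}.
$$
The last term vanishes, since $J_\Pi$ is zero or has regularity $s(\Pi)+1\leq d$. With (\ref{truncation}) we get $\beta_{i,i+j}(J_{\langle d\rangle})\neq0$ for all $i\gg0$. Thus (i) fails.

Finally let $d\leq r(M)+1$. The circuit $C$ is connected of rank at most $d$, so there is a $d$-greedy partition $\Pi'$ whose first block contains $C$. Then $V_C\subseteq V_{\Pi'}$, whereas $V_C\not\subseteq V_\Pi$. By Corollary \ref{component}, the spaces $V_\Pi$ and $V_{\Pi'}$ are two distinct irreducible components of $R^{d-1}(E/J)$. So (iii) fails as well.
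\end{proof}

For $d\geq r(M)$ the $d$-components are the connected components, and condition (ii) always holds. For $d=2$ and $M$ simple, (ii) says that at most one line of $M$ has three or more points. The equivalence of (i) and (iii) is then the theorem of Thieu quoted in the introduction, now for all matroids and all fields.

We also obtain a version of the regularity formula of K\"ampf and R\"omer for the $d$-adic closures. Their formula is the case $d\geq r(M)$.

\begin{cor}
\label{regularity}
For every loopless matroid $M$ and every $d\geq1$,
$$
\min\{d,\ \reg E/J_{\leq d}\}=\min\{d,\ \rho_d(M)\}.
$$
\end{cor}
\begin{proof}
If $\rho_d(M)\leq d-1$, then $J_{\leq d}=J_{\Pi_d}$ and (\ref{regpi}) applies. Otherwise $\reg J_{\leq d}\geq d+1$ by Theorem \ref{main} and (\ref{truncation}), so $\reg E/J_{\leq d}\geq d$.
\end{proof}

\section{Componentwise linear Orlik-Solomon ideals}
\label{sect cwl}

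A flat is \emph{cyclic} if it is a union of circuits. A monomial ideal $I\subseteq E$ is \emph{strongly stable} if $e_T\in I$, $i\in T$ and $h<i$ imply $e_he_{T\setminus\{i\}}\in I$. Let $G(I)$ be its set of minimal monomial generators, and let $\max(u)$ be the largest index of a variable dividing $u$. For a strongly stable ideal $I$, Aramova, Herzog and Hibi \cite[Corollary 3.3]{AHH} proved that
\begin{equation}
\label{stable}
\beta_{i,i+j}(I)=\sum_{u\in G(I),\ \deg u=j}\binom{\max(u)+i-1}{i}.
\end{equation}

We use the following description of $J$; compare \cite[Section 2]{DU}. If $x\in T$, then $\partial e_T=\pm\prod_{i\in T\setminus\{x\}}(e_i-e_x)$. Every subset of $X$ with $r(X)+1$ elements is dependent, so
\begin{equation}
\label{powers}
(V_X)^{r(X)}\subseteq J\quad\text{for all non-empty } X\subseteq[n],
\end{equation}
where $(V_X)$ is the ideal generated by $V_X$. For a circuit $C$ we have $\partial e_C\in(V_Z)^{r(Z)}$ with $Z=\cl(C)$. Hence $J$ is the sum of the ideals $(V_Z)^{r(Z)}$ over the non-empty cyclic flats $Z$.

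\begin{thm}
\label{cwl}
Let $J$ be the Orlik-Solomon ideal of a loopless matroid $M$. The following statements are equivalent:
\begin{enumerate}
\item $J$ is componentwise linear;
\item the simplification of $M$ is nested;
\item $J$ is a strongly stable monomial ideal with respect to some ordered basis of $E_1$;
\item $R^p(E/J)$ is irreducible for $0\leq p\leq r(M)$.
\end{enumerate}
\end{thm}
\begin{proof}
The inequality $\rho_d(M)\leq d-1$ is automatic for $d\geq r(M)$. So by Theorem \ref{main}, each of (i) and (iv) is equivalent to its validity for all $d\geq1$.

(i) $\Rightarrow$ (ii): Let $C$ and $C'$ be circuits with $3\leq|C'|\leq|C|=d+1$. The $d$-component $X$ containing $C$ has rank at least $d$. Since $\rho_d(M)\leq d-1$, it has rank exactly $d$, and all other $d$-components have rank $1$. The circuit $C'$ lies in a $d$-component and has rank at least $2$. Hence $C'\subseteq X\subseteq\cl(C)$. Thus the closures of the circuits of the simplification form a chain. A non-empty cyclic flat is a union of such closures, so it is a member of this chain.

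(ii) $\Rightarrow$ (iii): Label the elements so that $M|[q]$ is a simplification of $M$ and its non-empty cyclic flats are $[n_1]\subsetneq\dots\subsetneq[n_c]$, of ranks $r_1<\dots<r_c$. Let $w_1,\dots,w_{n-q}$ be the differences $e_i-e_{i'}$, where $i>q$ and $i'\leq q$ is parallel to $i$. Put $u_i=e_{i+1}-e_1$ for $1\leq i<q$. Then
\begin{equation}
\label{coordinates}
w_1,\dots,w_{n-q},\ u_1,\dots,u_{q-1},\ e_1
\end{equation}
is a basis of $E_1$, and $J$ is generated by the $w_i$ and $J(M|[q])$. The description of Orlik-Solomon ideals above gives
$$
J=(w_1,\dots,w_{n-q})+\sum_{h=1}^c(w_1,\dots,w_{n-q},u_1,\dots,u_{n_h-1})^{r_h}.
$$
Each summand is a power of an ideal generated by an initial segment of (\ref{coordinates}). Such ideals are strongly stable, and so is their sum.

(iii) $\Rightarrow$ (i): Each $J_{\langle d\rangle}$ is strongly stable and generated in degree $d$, so (\ref{stable}) applies.
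\end{proof}

The basis (\ref{coordinates}) is defined over the prime field. So the theorem holds as stated also when $K$ is not algebraically closed. The same coordinates give the Betti numbers.

\begin{thm}
\label{betti}
Let $M$ be loopless with componentwise linear Orlik-Solomon ideal $J$. Label the elements so that $M|[q]$ is a simplification of $M$ whose cyclic flats are initial segments. Then $\beta_{i,i+1}(J)=\binom{n-q+i}{i+1}$, and for $j\geq2$,
$$
\beta_{i,i+j}(J)=\sum_{\substack{2\le m\leq q\\ r([m])=j}}\beta(M|[m])\binom{n-q+m+i-2}{i}.
$$
\end{thm}
\begin{proof}
We keep the notation of the previous proof. The minimal monomial generators of $J$ are the $w_i$ and those of $I=\sum_h(u_1,\dots,u_{n_h-1})^{r_h}$, which have degree at least $2$. The $w_i$ give the first formula by (\ref{stable}).

For $2\leq m\leq q$ let $G_m$ be the set of minimal generators of $I$ whose last variable is $u_{m-1}$. This variable has position $n-q+m-1$ in (\ref{coordinates}). By (\ref{stable}) it remains to show that $G_m$ consists of $\beta(M|[m])$ monomials of degree $r([m])$.

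An element $u\in G_m$ has degree $r_h$ for some $h$ with $m\leq n_h$. So $\deg u\geq r([m])$. The opposite inequality follows from the minimality of $u$ and (\ref{powers}) for $X=[m]$.

By Lemma \ref{filtration} with $p=0$, the algebra $A(M|[m])$ is the subalgebra of $A(M|[q])$ generated by $e_1,u_1,\dots,u_{m-1}$. Hence (\ref{beta}) shows that $\beta(M|[m])$ equals, up to sign, the sum of $(-1)^{\deg u}$ over all monomials $u\notin I$ in $u_1,\dots,u_{m-1}$. Pair each monomial $u$ in $u_1,\dots,u_{m-2}$ with $uu_{m-1}$. All terms cancel except those with $u\notin I$ and $uu_{m-1}\in I$. As $I$ is strongly stable, these two conditions say exactly that $uu_{m-1}\in G_m$. The remaining terms all have the same degree, so $|G_m|=\beta(M|[m])$.
\end{proof}

\section{Examples}
\label{examples}

\begin{ex}
Let $M$ be the truncation of $U_{2,3}\oplus U_{2,3}\oplus U_{2,3}$ to rank $5$. This matroid is connected. Its circuits are the three lines and the six-element sets with two points on each line. For $2\leq d\leq4$ the $d$-components are the three lines, so $\rho_d(M)=3$. Therefore $J_{\langle d\rangle}$ has a linear resolution for $d\geq4$, but not for $d=2,3$. Accordingly $R^1(E/J)$ and $R^2(E/J)$ are reducible, while $R^3(E/J)$ is a linear space of dimension $6$.
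\end{ex}

\begin{ex}
Let $M$ be the simple matroid of rank $3$ on $[6]$ whose only line with more than two points is $[3]$; see \cite[Example 4.4]{Th}. It is nested. For $m=2,\dots,6$ the numbers $\beta(M|[m])$ are $0,1,0,2,5$. Theorem \ref{betti} gives
$$
\beta_{i,i+2}(J)=i+1,\qquad \beta_{i,i+3}(J)=2\binom{i+3}{3}+5\binom{i+4}{4}.
$$
\end{ex}

\begin{ex}
The Orlik-Solomon ideal of a simple graph is componentwise linear if and only if the graph has at most one cycle. Indeed, in that case there is at most one non-empty cyclic flat. Otherwise the graph has two distinct chordless cycles, since the chordless cycles span the cycle space. Their edge sets are incomparable cyclic flats.
\end{ex}

By Theorem \ref{main}, the condition $\reg J_{\langle d\rangle}\leq d$ does not depend on the field. The last example shows that this is no longer true for the bound $d+1$.

\begin{ex}
Let $P$ be the triangulation of the real projective plane with six vertices and ten triangles. For each triangle $T$ take a new vertex $a_T$, and let $\Delta$ be the complex with facets $T\cup\{a_T\}$. Its vertex set $W$ has $16$ elements. With one more element $0$ put
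$$
C_T=\{0\}\cup\bigl(W\setminus(T\cup\{a_T\})\bigr).
$$
These sets have $13$ elements, and any two of them share at most $11$. So they are the circuit-hyperplanes of a sparse paving matroid $M$ of rank $13$ on $W\cup\{0\}$.

In the variables $e_w-e_0$ with $w\in W$, the ideal $J_{\langle12\rangle}=(\partial e_{C_T}: T)$ is generated by the monomials supported on the complements of the facets of $\Delta$. By \cite[Proposition 2.1]{AAH} it has the same regularity as the corresponding squarefree ideal in a polynomial ring. The dual form of Hochster's formula \cite{ER} therefore gives
$$
\reg J_{\langle12\rangle}=\max\{16-|\sigma|-i:\ \sigma\in\Delta,\ \widetilde H_{i-1}(\lk_\Delta\sigma;K)\neq0\}.
$$
The facets of $\Delta$ contribute $12$. If $\sigma\in P$ and $|\sigma|\leq2$, then $\lk_\Delta\sigma$ collapses onto $\lk_P\sigma$. All other links are non-empty simplices. Hence the edges and vertices of $P$ contribute $13$. The empty face contributes only if $\chr K=2$, and then $\widetilde H_1(P;K)\neq0$ gives $14$. Thus
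$$
\reg J_{\langle12\rangle}=\begin{cases}13&\text{if }\chr K\neq2,\\ 14&\text{if }\chr K=2.\end{cases}
$$
Here $\rho_{12}(M)=12$. So the minimum in Corollary \ref{regularity} cannot be omitted either.
\end{ex}

\end{document}
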